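\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\CJ}{\mathcal J}

\begin{document}

\title[Schwarz map of $E_2$ by one quadrature]
{The Schwarz map of a reducible Appell system $E_2$ by one quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto, Sasaki, Terasoma and Yoshida identified the Schwarz map of a
reducible Appell system $E_2$ with the Abel--Jacobi map of a family of curves of
genus $2$. We give a short proof of their theorem. The difference of the two
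operators defining the system is a product of two first-order operators, and
this factorization solves the system by one quadrature.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ratios of solutions of hypergeometric equations have been a source of
automorphic functions since Schwarz's memoir \cite{Sch}. Matsumoto, Sasaki,
Terasoma and Yoshida found a reducible example in two variables: the Schwarz map
of Appell's system
\[
\CE=E_2\Big(\frac43,\frac23,\frac23,\frac43,\frac43\Big)
\]
is the Abel--Jacobi map of a varying curve of genus $2$
\cite[Theorem 4.1]{MSTY}. Their proof passes through Appell's system $E_1$. It
embeds two copies of $E_1$ in $E_2$, intersects them, applies a transformation
formula for the series $F_1$, and checks that an incomplete Euler integral
satisfies the three equations of the transformed system.

We work with $E_2(a,b,b',c,c')$ alone. When $a=c=c'$, the difference of its two
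operators factors as $TN$, where $T$ is an Euler operator and $N$ becomes
$s\,\partial/\partial s$ after a change of the coordinates and the unknown
(Lemma \ref{lem:id}). One commutator shows that $N$ sends every solution to a
linear combination of $x^{1-a}$ and $y^{1-a}$ (Proposition \ref{prop:N}).
Integration in $s$ then gives all solutions (Proposition \ref{prop:sol}). For
$\CE$, the two monomials correspond to the two holomorphic differentials of the
curve. No series identity, double integral or subsystem $E_1$ is needed, and the
rank of the system comes out of the argument.

In \S\ref{sec:map} we deduce the whole theorem, with an explicit bundle of
Jacobians (Theorem \ref{th:main}). Apart from the basic theory of compact Riemann
surfaces, we quote only Schwarz's classical theorem on the Gauss equation
(Fact \ref{fact:S}), which the original proof also takes as known.

Our coordinates are those of \cite{MSTY}, and go back to a reduction formula in
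\cite[p.~81]{Ba}. The later papers \cite{MT} and \cite{MOT} treat other
parameters with $a=c=c'$. They reach their curves by birational substitutions in
Euler's double integral, and go on to invert the map by theta functions.
Lemma \ref{lem:per}\,(2) is a form of the period computation in
\cite[\S3]{MT}, which also uses an extra involution. The idea of exhibiting
reducibility by contiguity or intertwining operators is familiar; see \cite{MS}
and \cite{ST}. We do not know an earlier occurrence of the identities in
Lemma \ref{lem:id}.

\section{Operator identities for Appell's system $E_2$}

\subsection{Equations and coordinates}
Put $D=x\,\partial/\partial x$ and $D'=y\,\partial/\partial y$. Appell's system
$E_2(a,b,b',c,c')$ is $Pz=Qz=0$, where
\begin{align*}
P&=D(c-1+D)-x(a+D+D')(b+D),\\
Q&=D'(c'-1+D')-y(a+D+D')(b'+D').
\end{align*}
We consider germs of holomorphic functions at points of
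\[
X=\{(x,y)\in\C^2\mid xy(1-x)(1-y)(1-x-y)\ne0\}.
\]
The Schwarz map is the ratio of a basis of solutions, continued analytically. It
is defined up to a projective transformation. The substitution
\begin{equation}\label{eq:st}
s=\frac{-x}{1-x},\quad t=\frac{xy}{(1-x)(1-y)};\qquad
x=\frac{s}{s-1},\quad y=\frac{t}{t-s}
\end{equation}
identifies $X$ with $\{(s,t)\in\C^2\mid t\ne0,1;\ s\ne0,1,t\}$. In the
coordinates $(s,t)$ we put $D_s=s\,\partial/\partial s$ and
$D_t=t\,\partial/\partial t$. The Gauss equation $E(a,b,c)$ is
\[
\big(D_t(c-1+D_t)-t(a+D_t)(b+D_t)\big)u=0 .
\]

\subsection{The factorization for $a=c=c'$}
From now on $c=c'=a$. Define the function $m=(1-x)^{-b}(1-y)^{-b'}$ and the
operators
\[
A=D-x(b+D),\qquad B=D'-y(b'+D'),
\]
\[
N=A-B,\qquad T=a-1+D+D'.
\]
We have $A(mu)=m(1-x)Du$ and $B(mu)=m(1-y)D'u$. The vector field $(1-x)D$ sends
$(\log s,\log t)$ to $(1,1)$, and $(1-y)D'$ sends it to $(0,1)$. Hence
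\begin{equation}\label{eq:conj}
m^{-1}Am=D_s+D_t,\qquad m^{-1}Bm=D_t,\qquad m^{-1}Nm=D_s.
\end{equation}

\begin{lemma}\label{lem:id}
With $G=A(a-1+A)-t(b+A)(b'+B)$, we have
\begin{align}
P-Q&=TN,\label{eq:1}\\
P&=G-s(b+A)N,\label{eq:2}\\
NP&=(AT-DD')N.\label{eq:3}
\end{align}
\end{lemma}

\begin{proof}
Since $x(a+D+D')=Tx$ and $y(a+D+D')=Ty$, the two operators are
\[
P=TA-DD',\qquad Q=TB-DD'.
\]
This gives \eqref{eq:1}. As $A$ commutes with $D'$, we can also write
\[
P=A(a-1+A)-(A-D)(A-D').
\]
From $b+A=(1-x)(b+D)$ and its analogue in $y$ we get
\[
A-D=s(b+A),\qquad A-D'=N+\frac ts(b'+B).
\]
The function $t/s=-y/(1-y)$ commutes with $A$, so \eqref{eq:2} follows.

By \eqref{eq:conj}, $N$ commutes with $A$, $B$ and $t$, hence with $G$. Since
\eqref{eq:2} says $P=G+(D-A)N$, we find $[N,P]=[N,D]N$. Now
$[N,D]=[A,D]=[A,T]$, and therefore $NP=(P+[A,T])N=(AT-DD')N$.
\end{proof}

\section{Solutions obtained by one quadrature}

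Assume $a\ne1$. By \eqref{eq:st}, the functions
\begin{align*}
\Phi_1&=s^{b'-a}(1-s)^{a-b-1}(t-s)^{-b'},\\
\Phi_2&=t^{1-a}s^{b'-1}(1-s)^{-b}(t-s)^{a-b'-1}
\end{align*}
are nonzero constant multiples of $x^{1-a}/(sm)$ and $y^{1-a}/(sm)$,
respectively. In particular, they are linearly independent.

\begin{proposition}\label{prop:N}
Let $z=mu$.
\begin{enumerate}
\item We have $\partial u/\partial s\in\C\Phi_1+\C\Phi_2$ if and only if $Pz=Qz$
and $m^{-1}Pz$ is independent of $s$.
\item If $u$ is independent of $s$, then $z$ solves $E_2(a,b,b',a,a)$ if and only
if $u$ solves $E(b,b',a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $w=Nz=sm\,\partial u/\partial s$. The second condition in (1) says
$(P-Q)z=NPz=0$. By \eqref{eq:1} and \eqref{eq:3}, it is equivalent to
\[
Tw=DD'w=0 .
\]
Here $DD'w=0$ means $w=g(x)+h(y)$. Then $Tw=0$ means that $(a-1+D)g$ and
$-(a-1+D')h$ are equal, hence constant. As $a\ne1$, we can make this constant
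zero by moving a constant from $g$ to $h$. So the two equations hold exactly when
$w\in\C x^{1-a}+\C y^{1-a}$, which is the first condition.

(2) Here $Nz=0$, so $Pz=Qz=Gz$. By \eqref{eq:conj}, $m^{-1}Gm$ acts on functions
of $t$ as the operator of $E(b,b',a)$.
\end{proof}

Suppose further that $e_1=1+b'-a$ and $e_2=b'$ are positive. Then the integrals
\[
f_j(s,t)=\int_0^s\Phi_j\,ds\qquad(j=1,2)
\]
converge. The path is arbitrary, provided that it avoids $0,1,t$ after leaving
$0$. The next statement is the part of \cite[Theorem 2.4]{MSTY} that we need.

\begin{proposition}\label{prop:sol}
If $u_1,u_2$ form a basis of solutions of $E(b,b',a)$, then
$mu_1$, $mu_2$, $mf_1$, $mf_2$ form a basis of solutions of $E_2(a,b,b',a,a)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:N}\,(1), $P(mf_j)=Q(mf_j)$, and $m^{-1}P(mf_j)$ is
independent of $s$. At the start of the path, $f_j$ is $s^{e_j}$ times a function
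holomorphic at $s=0$. The operator $m^{-1}Pm$ preserves this form, because it is
a polynomial in $s,t,D_s,D_t$ by \eqref{eq:conj} and \eqref{eq:2}. Letting
$s\to0$, we get $m^{-1}P(mf_j)=0$. Thus $mf_j$ is a solution near the start of
the path, and by analytic continuation along all of it.

Let $mu$ be any solution. By Proposition \ref{prop:N}\,(1), there are unique
constants $c_1,c_2$ such that $u-c_1f_1-c_2f_2$ is independent of $s$. By
Proposition \ref{prop:N}\,(2), this difference is a unique linear combination of
$u_1$ and $u_2$, and $mu_1$, $mu_2$ are solutions.
\end{proof}

\section{The Schwarz map of $\CE$ and the Abel--Jacobi maps}\label{sec:map}

We now take $a=4/3$ and $b=b'=2/3$, so that $e_1=1/3$ and $e_2=2/3$.

\subsection{The curves $C_t$}
For $t\ne0,1$, let $C_t$ be the compact Riemann surface of
\[
S^3=s^2(1-s)(t-s)^2 .
\]
It is a triple cover of the $s$-line, totally ramified over $0,1,t,\infty$, so
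its genus is $2$. Consider
\begin{align*}
\omega_1&=\frac{ds}{S}=s^{-2/3}(1-s)^{-1/3}(t-s)^{-2/3}\,ds,\\
\omega_2&=\frac{s(t-s)\,ds}{S^2}=s^{-1/3}(1-s)^{-2/3}(t-s)^{-1/3}\,ds .
\end{align*}
These forms are integrable at the four branch points, so they are a basis of the
holomorphic $1$-forms on $C_t$. They agree with the forms of \cite{MSTY} up to
constant factors. The Abel--Jacobi map based at the point over $s=0$ is given by
$\varphi_j(s,t)=\int_0^s\omega_j$. Since $\Phi_1ds=\omega_1$ and
$\Phi_2ds=t^{-1/3}\omega_2$, we have
\begin{equation}\label{eq:f}
f_1=\varphi_1,\qquad f_2=t^{-1/3}\varphi_2 .
\end{equation}

\subsection{Periods}
Let $\zeta=e^{2\pi i/3}$ and $\rho(s,S)=(s,\zeta^{-1}S)$. Then
$\rho^*\omega_1=\zeta\omega_1$ and $\rho^*\omega_2=\bar\zeta\omega_2$. For
$0<t<1$, let $\ell$ be the lift of $[0,t]$ on which $S$ is real, and let $\gamma$
be the loop $\ell-\rho\ell$. Put
\[
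p_1(t)=\int_\gamma\omega_1,\qquad p_2(t)=t^{-1/3}\int_\gamma\omega_2 .
\]
In the notation of \cite{MSTY} these are $\varphi_1(0,t)$ and
$t^{-1/3}\varphi_2(0,t)$. For other $t$, we continue $\gamma$ and $t^{-1/3}$
along the same path in $\C-\{0,1\}$.

\begin{lemma}\label{lem:per}
\begin{enumerate}
\item The functions $p_1,p_2$ form a basis of solutions of $E(2/3,2/3,4/3)$, and
$p_2/p_1\to0$ as $t\to+0$.
\item The period lattice of $(\omega_1,t^{-1/3}\omega_2)$ is
\[
L=\{(\alpha p_1+\beta p_2,\ \bar\beta p_1+\bar\alpha p_2)\mid
\alpha,\beta\in\Z[\zeta]\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By analytic continuation we may assume $0<t<1$.

(1) The period $p_j$ is a difference of two branches of $f_j$ and is independent
of $s$. So it solves the Gauss equation, by Propositions \ref{prop:sol} and
\ref{prop:N}\,(2). Substituting $s=tv$ in the integrals over $\ell$ shows that
$t^{1/3}p_1$ and $p_2$ have finite nonzero limits as $t\to+0$. Hence $p_1,p_2$
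are independent and $p_2/p_1\to0$.

(2) The involution
\[
\iota(s,S)=\Big(\frac ts,\ -\frac{t^{4/3}(1-s)(t-s)}{sS}\Big)
\]
of $C_t$ interchanges $\omega_1$ and $t^{-1/3}\omega_2$. The periods along
$\rho^k\gamma$ and $\rho^k\iota\gamma$ are therefore
$(\zeta^kp_1,\bar\zeta^kp_2)$ and $(\zeta^kp_2,\bar\zeta^kp_1)$. It remains to
see that these loops generate $H_1(C_t,\Z)$.

The inverse images of $[0,t]$ and $[1,\infty]$ are two graphs, each with two
vertices and three edges. Their first homology groups are generated by the loops
$\rho^k\gamma$ and $\rho^k\iota\gamma$, respectively. Their complement is an
unramified triple cover of an annulus. It is connected, because a circuit around
$[0,t]$ multiplies $S$ by $\zeta^4\ne1$. So it is an annulus, and cutting it
along one lift of $[t,1]$ leaves a disc. Thus $C_t$ is obtained by joining the
two graphs with one edge and attaching one $2$-cell, and the claim follows.
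\end{proof}

\subsection{The Schwarz map}
We recall the classical result on the Gauss equation.

\begin{fact}[{\cite{Sch}; see also \cite[Chapter III]{Yo}}]\label{fact:S}
Let $a,b,c$ be real numbers with
\[
|1-c|=1/k_0,\qquad |c-a-b|=1/k_1,\qquad |a-b|=1/k_\infty,
\]
where $k_j\in\{2,3,\dots,\infty\}$ and $\sum 1/k_j<1$. The ratio of two
independent solutions of $E(a,b,c)$ maps the upper half-plane conformally onto a
circular triangle with angles $\pi/k_0$, $\pi/k_1$, $\pi/k_\infty$. The repeated
reflections of this triangle tessellate an open disc $\Delta\subset\P^1$, and the
values of the ratio over $\C-\{0,1\}$ are the points of $\Delta$ other than the
vertices. The inverse of the ratio extends to a single-valued meromorphic
function on $\Delta$. It is automorphic for the triangle group of type
$[k_0,k_1,k_\infty]$, which consists of the even words in the reflections.
\end{fact}

\begin{theorem}[{\cite[Theorem 4.1]{MSTY}}]\label{th:main}
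\begin{enumerate}
\item In the coordinates \eqref{eq:st}, the Schwarz map of $\CE$ is the
projectivized family of Abel--Jacobi maps
\[
\CS_2:\bigcup_{t\ne0,1}C_t\longrightarrow\P^3,\qquad
(s,t)\longmapsto p_1:p_2:\varphi_1:t^{-1/3}\varphi_2 .
\]
\item The map $\CS_1:t\mapsto p_1:p_2$ is the Schwarz map of $E(2/3,2/3,4/3)$.
Its image, with the vertices over $t=0$ filled in, is a disc $\Delta$ tessellated
by triangles with angles $\pi/3,0,0$. Its inverse is a single-valued function on
$\Delta$, automorphic for the triangle group of type $[3,\infty,\infty]$.
\item There is a bundle $\CJ\to\Delta$ of complex tori, a quotient of
$\Delta\times\C^2$, whose fiber over $\CS_1(t)$ is the Jacobian of $C_t$. In the
affine chart where the first coordinate is $1$, the image of $\CS_2$ lies in
$\Delta\times\C^2$. The induced map to $\CJ$ sends each $C_t$ into the fiber over
$\CS_1(t)$ by the Abel--Jacobi map.
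\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:sol}, \eqref{eq:f} and Lemma \ref{lem:per}\,(1), the
four coordinates multiplied by $m$ form a basis of solutions of $\CE$. The factor
$m$ cancels in the ratio. The formula extends to the ramification points of
$C_t$, since $\omega_1,\omega_2$ are holomorphic there.

(2) Apply Lemma \ref{lem:per}\,(1) and Fact \ref{fact:S}. The three exponent
differences are $1/3,0,0$.

(3) Consider the $\R$-linear map of $\C^2$ given by
\[
(\alpha,\beta)\longmapsto(\alpha p_1+\beta p_2,\ \bar\beta p_1+\bar\alpha p_2).
\]
After conjugating the second component, it becomes $\C$-linear with determinant
$|p_1|^2-|p_2|^2$. A period lattice spans $\C^2$ over $\R$, so this determinant
never vanishes, by Lemma \ref{lem:per}\,(2). It is positive for small $t>0$, and
hence on every branch. Therefore $p_1\ne0$, and in the coordinate $\tau=p_2/p_1$
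the open disc $\Delta$ lies in $\{|\tau|<1\}$.

By the same determinant,
\[
\Lambda_\tau=\{(\alpha+\beta\tau,\ \bar\beta+\bar\alpha\tau)\mid
\alpha,\beta\in\Z[\zeta]\}
\]
is a lattice for every $\tau\in\Delta$. Its generators are holomorphic in $\tau$.
So $\CJ=\bigcup_{\tau\in\Delta}\C^2/\Lambda_\tau$ is a holomorphic family of
tori, and the real coordinates of $(\alpha,\beta)\in\C^2$ trivialize it as a
smooth bundle. At $\tau=\CS_1(t)$ we have $\Lambda_\tau=L/p_1$, which is the
period lattice of the basis $(\omega_1/p_1,\ t^{-1/3}\omega_2/p_1)$. Thus this
fiber is the Jacobian of $C_t$. Finally, the affine coordinates of $\CS_2$ are
$(\tau,\ \varphi_1/p_1,\ t^{-1/3}\varphi_2/p_1)$, and the last two are the
integrals of that basis from the base point.
\end{proof}

\begin{remark}
The loop defining $p_1,p_2$ is left unspecified in \cite{MSTY}. By
Lemma \ref{lem:per}\,(2), any loop gives a pair
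$(\alpha p_1+\beta p_2,\ \bar\beta p_1+\bar\alpha p_2)$. If
$|\alpha|\ne|\beta|$, using this pair changes $\CS_1$ and $\CS_2$ only by
projective transformations. If $|\alpha|=|\beta|$, the two functions are linearly
dependent and the loop must be excluded. So Theorem \ref{th:main} covers every
admissible choice.
\end{remark}

\end{document}
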